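\documentclass[onecolumn,pra,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\bd}{\bm}

\begin{document}

\title{Fermi surface and equation of state of tilted dipolar fermions in two dimensions: closed forms beyond the Born series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The second order self-energy of two-dimensional dipolar fermions diverges logarithmically at short distances. We evaluate it on the Fermi surface in closed form for arbitrary tilt angle, and we eliminate the cutoff in favor of two lengths which characterize the exact two-body problem. This gives the Fermi surface, the chemical potential, and the bulk modulus with an error of order $u^3$, where $u$ is the dimensionless dipolar coupling. Our expressions include a universal $u^3\ln u$ term, which goes beyond the known expansion even for perpendicular dipoles. For repulsive point dipoles the complete second order correction reduces the elongation of the Fermi surface by less than $19\%$ and leaves the bulk modulus above its ideal gas value. The reversal of the elongation and the mechanical instability found in bare perturbation theory disappear once repeated two-body scattering is included.
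\end{abstract}

\maketitle

\section{Introduction}

Dipolar forces deform the Fermi surface of a degenerate gas, an effect which has been observed with magnetic atoms~\cite{Aikawa14} and polar molecules~\cite{Biswas26}. In two dimensions (2D) the interaction is measured by $u=k_{F0}r_*$. Here $k_{F0}=\sqrt{4\pi n}$ is the bare Fermi momentum at density $n$, and $r_*=md^2$ is the dipolar length of particles with mass $m$ and dipole moment $d$ (we set $\hbar=1$). To first order in $u$, the Fermi surface and the equation of state are known for any angle $\theta$ between the dipoles and the normal to the plane~\cite{Chan10,Sieberer11}. For $\theta=0$, Lu and Shlyapnikov~\cite{Lu12} obtained the $u^2\ln u$ and $u^2$ terms of the energy from the two-body scattering amplitude, and their result agrees with quantum Monte Carlo data~\cite{Matveeva12}. The corresponding theory for tilted dipoles was left open in Ref.~[\onlinecite{Lu13}], where the second order Landau function was found for forward scattering only.

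Lange, Krieg, and Kopietz~\cite{Lange16} treated arbitrary $\theta$ by integrating the bare second order self-energy numerically for physical dipoles of length $\ell=10^{-3}/k_{F0}$. They found that for $u\gtrsim0.15$ the Fermi surface can be elongated perpendicular to the in-plane component of the dipoles, and that the bulk modulus vanishes at moderate $u$ even for pure repulsion. They asked whether the reversal persists in a non-perturbative treatment.

In this work we solve the second order problem analytically for all $\theta$, keeping the two-body scattering at short distances to all orders. We also calculate the next term, of order $u^3\ln u$, which to our knowledge has not been obtained for any tilt. Our main results are Eqs.~(\ref{eq:FS})--(\ref{eq:K}). They depend on short distances through two numbers $L_x$ and $L_y$, given in general by Eq.~(\ref{eq:match}) and for repulsive point dipoles by Eq.~(\ref{eq:Lpoint}). Like Refs.~[\onlinecite{Lu12,Lange16}], we use the diagrammatic expansion of the normal state at zero temperature and do not address its convergence.

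\section{Renormalization of the dipolar interaction in 2D: two-body scattering}
\label{sec:two}

We consider spinless fermions in the $xy$-plane whose dipoles are aligned in the $xz$-plane. Their interaction $U(\bd r)$ is even in $x$ and $y$, and at large distances
\begin{equation}
U(\bd r)=\frac{d^2}{r^3}\,[P-3B\cos2\varphi]+{\cal O}(r^{-5}),\qquad
P=\frac{3\cos^2\theta-1}{2},\qquad B=\frac{\sin^2\theta}{2},
\label{eq:U}
\end{equation}
where $\varphi$ is the polar angle of $\bd r$. We take the limit $u\to0$ by lowering the density at fixed $U$, and we assume that there is no $p$-wave resonance at threshold. The following combinations will appear throughout:
\begin{equation}
P_{x,y}=P\mp\tfrac32B,\qquad W_i=P_i^2+\tfrac14B^2,\qquad W=\tfrac12(W_x+W_y)=P^2+\tfrac52B^2 .
\end{equation}

Suppose first that $U$ is integrable and weak at all distances. Its Fourier transform is
\begin{equation}
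U_0-U_{\bd q}=2\pi d^2v(\bd q)+\tfrac12(c_xq_x^2+c_yq_y^2)+{\cal O}(q^3),\qquad
v(\bd q)=|\bd q|\,(P-B\cos2\varphi_{\bd q}),
\label{eq:Uq}
\end{equation}
with $c_i=\lim_{R\to\infty}[\int_{r<R}d^2r\,r_i^2U-\pi d^2P_iR]$. The $c_i$ are $p$-wave contact interactions. Since $\int_0^{2\pi}d\varphi_{\bd q}(\partial_iv)^2=\pi W_i$, they receive a logarithmic correction in second order. We collect both contributions in the dimensionless numbers $L_i$ defined by
\begin{equation}
\pi r_*^2L_i=-mc_i+\lim_{q_0\to0}\left[m^2\int_{q>q_0}\frac{d^2q}{(2\pi)^2}\frac{(\partial_iU_{\bd q})^2}{q^2}-\pi r_*^2W_i\ln\frac{k_{F0}}{q_0}\right].
\label{eq:Ldef}
\end{equation}
For $c_i=0$ and a sharp cutoff $q<\Lambda k_{F0}$ in this integral, $L_i=W_i\ln\Lambda$.

The Born series behind Eq.~(\ref{eq:Ldef}) requires $r_*\ll\ell$, whereas in Ref.~[\onlinecite{Lange16}] one has $r_*/\ell=1000\,u$. For such strong potentials we use the power counting for dilute Fermi gases~\cite{Hammer00}. Scattering processes with intermediate momenta far above $k_{F0}$, summed to all orders, only add local vertices to the non-analytic term $v(\bd q)$. By antisymmetry, a local two-body vertex contains at least two gradients. By reflection symmetry, the vertices with two gradients are those multiplying $c_x$ and $c_y$, and they contribute at relative order $k_{F0}^2$. The $r^{-5}$ tail, the vertices with four gradients, and the three-body vertex contribute at orders $k_{F0}^3$, $k_{F0}^4$, and $k_{F0}^6$. The perturbative many-body formulas therefore remain valid for a strong potential, provided that we fix $L_x$ and $L_y$ from its exact two-body solution.

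To this end, let $\Psi_x$ solve $H\Psi_x=0$, with $H=-\nabla^2+mU$, and grow as $x$. Iterating this equation at large $r$ gives
\begin{equation}
\Psi_x=x+r_*\left[-P_x\cos\varphi+\frac B6\cos3\varphi\right]+\frac{W_xr_*^2}{2r}\ln\left(\frac r{b_x}\right)\cos\varphi+\ldots,
\label{eq:asym}
\end{equation}
where we omit higher harmonics of order $1/r$ and terms which decay faster. This defines a length $b_x$. The length $b_y$ is defined in the same way, with $\varphi$ measured from the $y$-axis and $B\to-B$. Green's theorem yields, for $R\to\infty$,
\begin{equation}
m\int_{r<R}d^2r\,xU\Psi_x=\pi r_*P_xR-\pi r_*^2W_x\left[\ln\frac R{b_x}-\frac12\right].
\label{eq:flux}
\end{equation}

In perturbation theory the left-hand side equals $\pi r_*P_xR+mc_x-\int_{r<R}d^2r|\nabla\Psi^{(1)}|^2$, where the first order wave function $\Psi^{(1)}$ has the Fourier transform $-im\partial_xU_{\bd q}/q^2$. By Parseval's theorem, this integral and the one in Eq.~(\ref{eq:Ldef}) differ only in their infrared cutoffs. To compare the cutoffs, we multiply each harmonic $\cos l\varphi$ in the tail of $\Psi^{(1)}$ by $r^{-\epsilon}$. The transform of $r^{-\epsilon}\cos l\varphi$ is
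\begin{equation}
2\pi(-i)^l\,\frac{2^{1-\epsilon}\,\Gamma(1+\frac{l-\epsilon}2)}{\Gamma(\frac{l+\epsilon}2)}\,q^{\epsilon-2}\cos l\varphi_{\bd q}.
\end{equation}
Hence, for $\epsilon\to0$, the regions $r>R$ and $q<q_0$ contribute equally if $\ln(q_0R)=\ln2+1/l+\Gamma'(l/2)/\Gamma(l/2)$. This equals $1-\gamma_E-\ln2$ for $l=1$, where $\gamma_E$ is Euler's constant, and is larger by $4/3$ for $l=3$. The two harmonics have weights $P_x^2$ and $B^2/4$, so that
\begin{equation}
L_i=-W_i\left[\ln(2k_{F0}b_i)+\gamma_E-\frac12\right]+\frac{B^2}3,\qquad i=x,y .
\label{eq:match}
\end{equation}
This relation contains no cutoff, and it defines $L_i$ when the potential is strong.

For $\theta>\theta_0=\arcsin(1/\sqrt3)$ the tail is partly attractive, and the $b_i$ depend on the core of the potential. For $\theta\le\theta_0$ the point dipole potential is non-negative and needs no core. We can then enclose the $b_i$ between narrow variational bounds, in the spirit of Ref.~[\onlinecite{Kato51}]. Setting $r_*=1$, we consider
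\begin{equation}
{\cal E}[\Phi]=\int_{r<R}d^2r\left[|\nabla(\Phi-x)|^2+mU\Phi^2\right],\qquad
\Phi=\left(x+\frac B6\cos3\varphi\right)F(r),
\end{equation}
where $F=z^2K_2(z)/2$ and $z=2\sqrt{P_x/r}$. Integration by parts shows that, for $R\to\infty$, ${\cal E}[\Psi_x]$ is given by Eq.~(\ref{eq:flux}) and
\begin{equation}
\pi\Delta_x\equiv{\cal E}[\Phi]-{\cal E}[\Psi_x]=\langle H\Phi|H^{-1}|H\Phi\rangle\ge0 .
\label{eq:Delta}
\end{equation}
The function $xF$ is the exact solution for the isotropic potential $P_x/r^3$, with $\ln b=\ln P_x+2\gamma_E-3/2$~\cite{Lu12}. With $\rho=P_x/r$ and $\delta_i=P/P_i-1\in[-\frac13,1]$ we therefore obtain
\begin{align}
\frac{{\cal E}[\Phi]}\pi&=P_xR-P_x^2\left[\ln\frac R{P_x}-2\gamma_E+1\right]
+\frac{B^2}{36}\int_0^R\frac{dr}r\left[(rF')^2+(1+\delta_x)\rho F^2-9F^2\right],
\label{eq:trial}\\
r^2H\Phi&=\frac B6\left[2rF'\cos3\varphi+\delta_x\rho F(\cos3\varphi-\cos\varphi-\cos5\varphi)\right].
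\label{eq:res}
\end{align}
The radial integrals follow from the Mellin transform of $K_\mu K_\nu$ (formula 6.576.4 of Ref.~[\onlinecite{GR}]). With the measure $dr/r$, the integrals of $(rF')^2$, $\rho F^2$, $\rho FrF'$, and $\rho^2F^2$ are $\frac15$, $\frac45$, $\frac25$, and $\frac67$, and that of $F^2$ is $\ln(R/P_x)-2\gamma_E+\frac16$. Combining Eqs.~(\ref{eq:flux}), (\ref{eq:match}), (\ref{eq:Delta}), and (\ref{eq:trial}) we find
\begin{equation}
L_i=-W_i\ln(AP_iu)+B^2\left(\frac7{72}-\frac{\delta_i}{45}\right)+\Delta_i,\qquad A=2e^{3\gamma_E-2}\approx1.529 .
\label{eq:Lpoint}
\end{equation}
Because $U\ge0$, we have $H\ge-r^{-2}\partial_\varphi^2$. An upper bound on Eq.~(\ref{eq:Delta}) thus follows by replacing $H^{-1}$ with $r^2/l^2$ in each harmonic of Eq.~(\ref{eq:res}),
\begin{equation}
0\le\Delta_i\le B^2\left[\frac{1+2\delta_i}{405}+\frac{37\delta_i^2}{1350}\right]\le0.035B^2<10^{-3}.
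\label{eq:Dbound}
\end{equation}

These bounds extend to the physical dipoles of Ref.~[\onlinecite{Lange16}], for which $U=(d/\ell)^2[2/r-1/|\bd r+\bd\ell|-1/|\bd r-\bd\ell|]$. For $\theta\le\theta_0$ the quantity $Q=|\bd r+\bd\ell|^2|\bd r-\bd\ell|^2/r^4$ satisfies $3Q\ge3+2\ell^2/r^2$. Using $2\sqrt Q\le1+Q$ we obtain
\begin{equation}
\left(\frac r{|\bd r+\bd\ell|}+\frac r{|\bd r-\bd\ell|}\right)^2=\frac{2+2\ell^2/r^2+2\sqrt Q}{Q}\le4 ,
\end{equation}
so that $U$ is again non-negative. It differs from the point dipole potential by ${\cal O}(d^2\ell^2/r^5)$, and $\Phi$ vanishes exponentially at the origin. The bounds on $L_i$ therefore change only by ${\cal O}(\ell^2/r_*^2)$. For $\ell\ll r_*$ the logarithm is cut off by $r_*$, and the length of the dipole drops out.

\section{Fermi surface, chemical potential, and bulk modulus}
\label{sec:many}

From now on we set $m=k_{F0}=1$, so that $d^2=u$ and the bare Fermi energy is $E_{F0}=1/2$. Let $\alpha$ be the angle between the Fermi momentum $\bd k_F$ and the $x$-axis, and let $S(\alpha)=\Sigma(\bd k_F,0)/E_{F0}$ be the self-energy on the true Fermi surface. The definition of the Fermi surface and Luttinger's theorem~\cite{Luttinger60} give
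\begin{equation}
k_F^2(\alpha)=1+\bar S-S(\alpha),\qquad\mu/E_{F0}=1+\bar S,
\label{eq:self}
\end{equation}
where $\bar S$ is the average of $S$ over $\alpha$.

The first order self-energy is $(u/2\pi)\int_{|\bd k+\bd q|<1}d^2q\,v(\bd q)$. It yields the known results~\cite{Chan10,Sieberer11}
\begin{equation}
S_1=\frac{32u}{9\pi}\left(P-\frac35B\cos2\alpha\right),\qquad\delta k_F(\alpha)=\frac{16uB}{15\pi}\cos2\alpha .
\label{eq:first}
\end{equation}
In second order there are two contributions. The first is the change of the Hartree-Fock term caused by $\delta k_F$~\cite{Kohn60}. Moving the external momentum is equivalent to translating the Fermi sea in the opposite direction, so that
\begin{equation}
S_{2a}=\frac u\pi\int_0^{2\pi}d\alpha'\,v(\hat{\bd k}'-\hat{\bd k})\left[\delta k_F(\alpha')-\delta k_F(\alpha)\cos(\alpha'-\alpha)\right].
\label{eq:HF}
\end{equation}
For $\alpha'=\alpha-2\beta$ we have $v=2\sin\beta\,[P+B\cos(2\beta-2\alpha)]$. With $\int_0^\pi d\beta\sin\beta\cos2j\beta=2/(1-4j^2)$ this gives
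\begin{equation}
S_{2a}=\frac{u^2}{\pi^2}\left[-\frac{256}{75}B^2+\frac{512}{225}PB\cos2\alpha-\frac{3328}{1575}B^2\cos4\alpha\right].
\label{eq:S2a}
\end{equation}

The second contribution is the correlation term $S_{2b}=u^2I/(2\pi^2)$. On the Fermi surface its energy denominator reduces to $\bd q\cdot\bd q'$, and
\begin{equation}
I=\frac12\int d^2q\,d^2q'\,\frac{[v(\bd q)-v(\bd q')]^2}{\bd q\cdot\bd q'}\,N,\qquad
N=(1-n_1)(1-n_2)n_3+n_1n_2(1-n_3).
\label{eq:I}
\end{equation}
Here $n_1$, $n_2$, and $n_3$ are the free occupation numbers at $\bd k+\bd q$, $\bd k+\bd q'$, and $\bd k+\bd p$, with $\bd p=\bd q+\bd q'$ and $|\bd k|=1$. At large $q$ the integrand approaches $-n_3(\bd p\cdot\nabla v)^2/(2q^2)$. If we include the first order contribution of the $c_i$, the short-distance physics thus enters $I$ only through $-\frac\pi2\sum_iL_i\int d^2p\,n_3p_i^2$. In Appendix~\ref{app:A} we carry out all four integrations and obtain
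\begin{equation}
I=-\frac{\pi^2}8\left[3(L_x+L_y)+2(L_x-L_y)\cos2\alpha\right]+I_1P^2+I_2B^2+I_3PB\cos2\alpha+I_4B^2\cos4\alpha .
\label{eq:Ires}
\end{equation}
In terms of Catalan's constant $G$ and $\zeta_3=\zeta(3)$, the coefficients are
\begin{equation}
\begin{aligned}
I_1&=\frac{5\pi^2}2-\frac{21}2\zeta_3+4G-15, &
I_2&=\frac{5\pi^2}2-3\pi^2\ln2+\frac{63}4\zeta_3-2G-\frac{311}{18},\\
I_3&=-\frac{5\pi^2}2+2\pi^2\ln2-7\zeta_3+\frac{446}{27},\qquad &
I_4&=\frac{29\pi^2}{192}-\frac53G+\frac{379}{270}.
\end{aligned}
\label{eq:Ii}
\end{equation}

The terms of order $u^3\ln u$ are derived in Appendix~\ref{app:B}. Inserting all contributions into Eq.~(\ref{eq:self}), we obtain the Fermi surface
\begin{align}
\frac{k_F^2(\alpha)}{k_{F0}^2}&=1+a_2\cos2\alpha+a_4\cos4\alpha+{\cal O}(u^3),
\label{eq:FS}\\
a_2&=\frac{32B}{15\pi}u+\left[\frac{L_x-L_y}8-\kappa_3PB\right]u^2+\frac{4B(269P^2+185B^2)}{525\pi}u^3\ln u,
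\label{eq:a2}\\
a_4&=\kappa_4B^2u^2+\frac{1382PB^2}{1575\pi}u^3\ln u,
\end{align}
and the chemical potential
\begin{gather}
\frac\mu{E_{F0}}=1+f_1u+f_2u^2+f_3u^3\ln u+{\cal O}(u^3),
\label{eq:mu}\\
f_1=\frac{32P}{9\pi},\qquad f_2=-\frac3{16}(L_x+L_y)+\kappa_1P^2+\kappa_2B^2,\qquad f_3=\frac{2P(112P^2+529B^2)}{225\pi}.
\label{eq:f}
\end{gather}
The constants are
\begin{equation}
\begin{aligned}
\kappa_1&=\frac{I_1}{2\pi^2}\approx0.0363, &
\kappa_2&=\frac{I_2}{2\pi^2}-\frac{256}{75\pi^2}\approx-0.1445,\\
\kappa_3&=\frac{I_3}{2\pi^2}+\frac{512}{225\pi^2}\approx0.0843,\qquad &
\kappa_4&=\frac{3328}{1575\pi^2}-\frac{I_4}{2\pi^2}\approx0.1448 .
\end{aligned}
\end{equation}
The $L_i$ depend on the density, with $n\,\partial L_i/\partial n=-W_i/2$. The energy $E$, relative to its ideal gas value $E_0$, and the bulk modulus $K=n^2\partial\mu/\partial n$ are therefore
\begin{align}
\frac E{E_0}&=1+\frac45f_1u+\left(\frac23f_2-\frac W{24}\right)u^2+\frac47f_3u^3\ln u+{\cal O}(u^3),
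\label{eq:E}\\
\frac K{nE_{F0}}&=1+\frac32f_1u+\left(2f_2+\frac{3W}{16}\right)u^2+\frac52f_3u^3\ln u+{\cal O}(u^3).
\label{eq:K}
\end{align}
For point dipoles with $\theta\le\theta_0$ these expressions have no free parameter. The remainders $\Delta_i$ in Eq.~(\ref{eq:Lpoint}) change $f_2$ by less than $4\times10^{-4}$.

Two limits can be compared with earlier work. For perpendicular point dipoles, $P=1$ and $B=\Delta_i=0$, so that
\begin{equation}
\frac E{E_0}=1+\frac{128}{45\pi}u+\frac{u^2}4\ln(\xi u)+\frac{128}{225\pi}u^3\ln u+{\cal O}(u^3),\qquad\xi=Ae^{8\kappa_1/3-1/6}\approx1.426 .
\end{equation}
The first three terms reproduce the result of Lu and Shlyapnikov~\cite{Lu12}, who found $\xi=1.43$.

The second limit is the bare Born series for physical dipoles. We use Eq.~(\ref{eq:Ldef}) with $\Lambda=1/(k_{F0}\ell)$ and drop $c_i$, which only corrects the first order term by ${\cal O}(1/\Lambda)$. At $\theta=0$ the radial derivative of $-U_{\bd q}/(2\pi d^2)$ is $2\int_0^1dt\,te^{-tq\ell}$. To first order in $B$ this function acquires the anisotropic part $-Bqe^{-q\ell}\cos2\varphi_{\bd q}$. The integrals in Eq.~(\ref{eq:Ldef}) then give
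\begin{equation}
L_i\big|_{\theta=0}=\ln\Lambda-\gamma_E-\frac14,\qquad
L_y-L_x=6B\left[\ln\Lambda-\gamma_E-\frac76+\frac23\ln2\right]+{\cal O}(B^2).
\end{equation}
For $\Lambda=1000$ and small tilt, the sum of the first two terms of Eq.~(\ref{eq:a2}) changes sign at $u=0.158$. This is close to the threshold $u_\star\approx0.15$ found numerically in Ref.~[\onlinecite{Lange16}]. At $\theta=0$ we get $f_2=-2.244$, and the second order bulk modulus vanishes at $u\approx0.7$. In the same approximation, however, $E<E_0$ for $u>0.59$, which is impossible for $U\ge0$. The Born series thus fails before it reaches this instability.

Let us now insert the non-perturbative values (\ref{eq:Lpoint}), valid for $\ell/r_*\to0$ and $\theta\le\theta_0$. With $t=3B/(2P)\le\frac12$,
\begin{equation}
\frac{L_x-L_y}{6PB}=\ln(APu)+\left(1+\frac{10t^2}9\right)\frac{{\rm artanh}\,t}{2t}+\frac{\ln(1-t^2)}2-\frac{2t^2}{405(1-t^2)}+\frac{\Delta_x-\Delta_y}{6PB}.
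\end{equation}
Since ${\rm artanh}\,t\ge t+t^3/3$ and $\ln(1-t^2)\ge-4t^2/3$, the second and third terms add up to at least $\frac12$. By Eq.~(\ref{eq:Dbound}), the last two terms add up to at least $-0.004$. We denote by $a_2^{(1)}$ and $a_2^{(2)}$ the values of Eq.~(\ref{eq:a2}) truncated after the first and the second term. Using $y\ln y\ge-1/e$, we obtain
\begin{equation}
\frac{a_2^{(2)}}{a_2^{(1)}}\ge1+\frac{45\pi}{128}Pu\ln(2.24Pu)>0.81
\label{eq:norev}
\end{equation}
for all $u$ and all $0<\theta\le\theta_0$. Because $k_F^2(0)-k_F^2(\pi/2)=2a_2$, the Fermi surface remains elongated along the $x$-axis.

For the bulk modulus, Eqs.~(\ref{eq:Lpoint}) and (\ref{eq:Dbound}) together with $\delta_x+\delta_y\ge0$ imply
\begin{equation}
2f_2+\frac{3W}{16}\ge\frac38\sum_iW_i\ln(AP_iu)+0.26P^2+0.08B^2 .
\end{equation}
Since $W_i\le\frac{10}9P_i^2$ and $P_x+P_y=2P$, the second order bulk modulus satisfies
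\begin{equation}
\frac{K^{(2)}}{nE_{F0}}\ge1+\left(\frac{16}{3\pi}-\frac5{6eA}\right)Pu\ge1+1.49Pu .
\label{eq:stab}
\end{equation}
The $u^3\ln u$ terms change neither conclusion. By $u^2\ln u\ge-1/(2e)$, they lower the number $0.81$ in Eq.~(\ref{eq:norev}) by less than $0.18$ and the number $1.49$ in Eq.~(\ref{eq:stab}) by less than $0.15$.

\section{Summary and Conclusion}

We have derived closed expressions for the Fermi surface and the equation of state of 2D dipolar fermions at arbitrary tilt, including the terms of order $u^2\ln u$, $u^2$, and $u^3\ln u$. The coefficients of both logarithms and the harmonic $a_4$ are universal. All other dependence on the interaction at short distances is carried by the two lengths $b_x$ and $b_y$. The results therefore apply to electric and magnetic dipoles alike. For $\theta\le\theta_0$ we have determined these lengths for point dipoles within narrow bounds, while for larger tilt they must be taken from the two-body problem with the actual core.

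In the repulsive regime, the reversal of the elongation and the vanishing bulk modulus reported in Ref.~[\onlinecite{Lange16}] are both caused by the large factor $\ln[1/(k_{F0}\ell)]$. Repeated scattering keeps two particles from approaching much closer than $r_*$. It replaces this factor by $\ln(1/u)$ and removes both effects. Our inequalities refer to the truncated low-density expansion, which is controlled for $u\ll1$. They do not exclude transitions at strong coupling, such as crystallization~\cite{Matveeva12}.

\appendix

\section{Evaluation of the correlation term}
\label{app:A}

Let $\bd e_\beta$ be the unit vector with polar angle $\alpha-\beta-\pi/2$. For $0<\beta<\pi$, the chord of the Fermi circle which starts at $\bd k$ in this direction has length $2\sin\beta$. We write $\bd q=q\bd e_\beta$ and $\bd q'=q'\bd e_{\beta+\psi}$, where $0<\beta,\psi<\pi$ and $q,q'$ take both signs. We abbreviate
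\begin{equation}
c=\cos\psi,\quad s=\sin\psi,\quad w=\sin\beta,\quad g=P+B\cos(2\beta-2\alpha),\quad g'=P+B\cos(2\beta+2\psi-2\alpha).
\end{equation}
The Jacobian cancels the moduli in the energy denominator, and $I=D-X$ with
\begin{equation}
D=\int d\beta\,d\psi\,\frac{g^2}c\int dq\,dq'\,{\rm sgn}(qq')\,q^2N,\qquad
X=\int d\beta\,d\psi\,\frac{gg'}c\int dq\,dq'\,qq'N .
\end{equation}
The ultraviolet divergence now appears at $s=0$. We impose $\psi_0<\psi<\pi-\psi_0$, drop terms which vanish for $\psi_0\to0$, and convert to a momentum cutoff at the end.

The full integrand has no pole at $c=0$, because the support of $N$ has an area of order $|c|$ there. We may therefore treat the terms of $N=n_3-n_1n_3-n_2n_3+n_1n_2$ separately as principal values. Reflection about the axis $\bd k$ maps $(\beta,\psi)$ to $(\pi-\beta,\pi-\psi)$ and removes all terms odd in $\alpha$. With $\sigma=2\beta+\psi$ we can thus replace
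\begin{equation}
gg'\to P^2+\tfrac12B^2\cos2\psi+2PB\,c\cos\sigma\cos2\alpha+\tfrac12B^2\cos2\sigma\cos4\alpha ,
\label{eq:gg}
\end{equation}
and $g^2$ by the same expression at $\psi=0$.

We begin with the direct term, which can be written as
\begin{equation}
D=\int_0^\pi d\beta\,g^2{\cal D}(\beta),\qquad{\cal D}=\int dq\,q|q|\int d^2q'\,\frac N{q'_\parallel}.
\end{equation}
Here components are taken along and perpendicular to $\bd e_\beta$, so that $\bd k=(-w,\cos\beta)$. For $|y|<1$ one has $\int_{k'<1}d^2k'/(k'_\parallel-y)=-2\pi y$. The terms $n_1(n_2-n_3)$ therefore contribute $2\pi\int_0^{2w}dq\,q^3=8\pi w^4$ to ${\cal D}$. In the term $-n_2n_3$ we integrate over $q$ and $q'_\perp$ at fixed $t=q'_\parallel-w$, which leaves
\begin{equation}
\frac83\int_{-1}^1dt\,\frac{t(1+t^2)\sqrt{1-t^2}}{t+w}=\frac\pi3(5-4w^2-8w^4).
\end{equation}
In the term $n_3$ we integrate over $q$ at fixed $\bd p$, where the cutoff reads $|q-p_\parallel|<|p_\perp|\cot\psi_0$. Altogether,
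\begin{equation}
{\cal D}=\pi\left[3-2\cos2\beta+\frac23\cos4\beta\right]-\int d^2p\,n_3\left[p_\perp^2\cot^2\psi_0+p_\parallel^2\left(3+2\ln\frac{|p_\perp|}{\psi_0|p_\parallel|}\right)\right].
\end{equation}
For $\bd p=p\bd e_{\beta_p}$ the condition $n_3=1$ means $0<p<2\sin\beta_p$. Hence
\begin{equation}
\int d^2p\,n_3p^2\cos2j\beta_p=\frac{3\pi}2,\,-\pi,\,\frac\pi4\quad(j=0,1,2),\qquad
\int d^2p\,n_3p^2\ln p\,\cos2j\beta_p=\frac\pi2,\,-\frac{5\pi}{12}\quad(j=0,1).
\label{eq:mom}
\end{equation}
The remaining integral over $\chi=\beta-\beta_p$ follows from $\ln|\tan\chi|=-2\sum_{l\,{\rm odd}}\cos(2l\chi)/l$. For $D_j=\int_0^\pi d\beta\,{\cal D}\cos2j\beta$ we find
\begin{equation}
D_0=-\frac{3\pi^2}4(\psi_0^{-2}-2\ln\psi_0)+\frac{11\pi^2}4,\qquad
D_1=-\frac{\pi^2}4(\psi_0^{-2}+2\ln\psi_0)-\frac{13\pi^2}{12},\qquad D_2=\frac{\pi^2}2 .
\label{eq:Dj}
\end{equation}

In the exchange term $X$, the contributions of $n_1n_3$ and $n_2n_3$ are equal, so that we may use $N\to n_3(1-2n_1)+n_1n_2$. We restrict the integration to $\psi<\pi/2$ and double the result. At fixed $q$, the condition $n_3=1$ confines $q'$ to a chord. If $\cos\tau$, with $0<\tau<\pi$, is the signed distance of this chord from the origin, then
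\begin{equation}
q=\frac{\cos\tau-\cos(\beta+\psi)}s,\qquad\int dq'\,q'n_3=\frac{2\sin\tau}s(\cos\beta-c\cos\tau).
\end{equation}
The term $n_1n_2$ gives $\int dq\,dq'qq'n_1n_2={\rm sgn}(\pi-\psi-\beta)(c-\cos\sigma)^2$. It follows that $\int d\beta\cos j\sigma\int dq\,dq'qq'N=(Y_j+Z_j)/s$, where
\begin{align}
Y_j&=\frac2{s^2}\int_0^\pi d\beta\int_0^\pi d\tau\,(1-2n_1)\cos j\sigma\,\sin^2\tau\,[\cos\tau-\cos(\beta+\psi)](\cos\beta-c\cos\tau),\\
Z_j&=s\int_0^\pi d\beta\,{\rm sgn}(\pi-\psi-\beta)\cos j\sigma\,(c-\cos\sigma)^2 .
\end{align}

In these variables the region $n_1=1$ is the rectangle $|\beta-\tau|<\psi$, $|\beta+\tau-\pi|<\pi-\psi$, so the double integrals factorize. Let $R_0=\pi-2\psi$, and $R_l=-2\sin(l\psi)/l$ for $l\ne0$. For even $l+l'$ and any phase $\phi$,
\begin{gather}
\int d\beta\,d\tau\,(1-2n_1)\cos(l\beta+\phi)\cos l'\tau=R_{(l-l')/2}\,R_{(l+l')/2}\cos\phi,\\
\int d\beta\,{\rm sgn}(\pi-\psi-\beta)\cos l\sigma=R_l .
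\end{gather}
Every term of $Y_j$ and $Z_j$ has one of these forms. With $\lambda=\pi/2-\psi$ and $\eta=\lambda/s$ we obtain
\begin{equation}
\begin{aligned}
Y_0&=-3c\eta^2-(2+4c^2)\eta-2c-c^3, & Z_0&=s^2\left[(1+2c^2)\eta+3c\right],\\
Y_1&=-\eta^2-\left(2c+\tfrac83c^3s^2\right)\eta+\tfrac13(4-19c^2+12c^4),\qquad & Z_1&=-s^2\left[2c\eta+\tfrac13(4+2c^2)\right],\\
Y_2&=s^2\left[\left(\tfrac13-4c^2s^2\right)\eta+\tfrac19c(16c^4+2c^2-15)\right], & Z_2&=s^2\left[\tfrac12\eta+\tfrac56c-\tfrac13c^3\right].
\end{aligned}
\end{equation}
According to Eq.~(\ref{eq:gg}) we need the four integrals
\begin{equation}
(X_0,X_0',X_1,X_2)=2\int_{\psi_0}^{\pi/2}\frac{d\psi}{sc}\,\bigl(Y_0+Z_0,\ (Y_0+Z_0)\cos2\psi,\ c\,(Y_1+Z_1),\ Y_2+Z_2\bigr).
\end{equation}
After integration by parts, the only non-elementary integrals are $\int d\psi\,\lambda/c=2G$ and $\int d\psi\,\lambda^2/s=\frac{\pi^2}4\ln(2/\psi_0)-\frac72\zeta_3$. With $\Xi=\psi_0^{-2}+\ln(2/\psi_0)-\frac16$ the results are
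\begin{equation}
\begin{aligned}
X_0&=-\frac{3\pi^2}4\Xi+\frac{21}2\zeta_3-4G+15,\qquad & X_0'&=X_0+3\pi^2\ln\frac2{\psi_0}-42\zeta_3+8G+\frac{176}9,\\
X_1&=-\frac{\pi^2}4\Xi+\frac72\zeta_3-\frac{223}{27}, & X_2&=\frac{10}3G-\frac{379}{135}.
\end{aligned}
\label{eq:Xj}
\end{equation}

It remains to change the cutoff. At large $|q|$ the angular cutoff means $|q|<|p_\perp|/\psi_0$. Since $D-X$ diverges only logarithmically, passing to $|q|<\Lambda$ adds
\begin{equation}
\delta I=-\int d^2p\,n_3\int_0^\pi d\chi\,(\bd p\cdot\nabla v)^2\ln\frac{\Lambda\psi_0}{p\sin\chi}.
\end{equation}
Here $\bd p\cdot\nabla v=p\,[P\cos\chi+\frac32B\cos(\chi+\omega)-\frac12B\cos(3\chi+\omega)]$ with $\omega=2\beta_p-2\alpha$. We use $\ln(2\sin\chi)=-\sum_{l\ge1}\cos(2l\chi)/l$ and Eq.~(\ref{eq:mom}). With ${\cal L}=\ln(2\Lambda\psi_0)$ this gives
\begin{equation}
\frac{\delta I}{\pi^2}=-P^2\left(\frac34{\cal L}+\frac18\right)-B^2\left(\frac{15}8{\cal L}-\frac{19}{16}\right)+PB\left(\frac32{\cal L}-\frac14\right)\cos2\alpha-\frac{19}{192}B^2\cos4\alpha .
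\label{eq:dI}
\end{equation}
The complete integral is
\begin{equation}
I=P^2(D_0-X_0)+\tfrac12B^2(D_0-X_0')+2PB(D_1-X_1)\cos2\alpha+\tfrac12B^2(D_2-X_2)\cos4\alpha+\delta I .
\end{equation}
On inserting Eqs.~(\ref{eq:Dj}), (\ref{eq:Xj}), and (\ref{eq:dI}), all dependence on $\psi_0$ cancels. We are left with Eqs.~(\ref{eq:Ires}) and (\ref{eq:Ii}) for $L_i=W_i\ln\Lambda$. The general form follows from the remark after Eq.~(\ref{eq:I}) and $\int d^2p\,n_3p_{x,y}^2=\frac\pi4(3\pm2\cos2\alpha)$.

\section{Logarithmic terms in third order}
\label{app:B}

Logarithms in a low-density expansion can be obtained from the running of the contact interactions~\cite{Braaten99,Hammer00}. By the power counting of Sec.~\ref{sec:two}, the only such couplings up to third order are $c_x$ and $c_y$. If we renormalize them at the scale $k_{F0}$, the subtracted diagrams are pure numbers, and $\ln u$ enters only through $c_i=\pi u^2W_i\ln u+{\cal O}(u^2)$; see Eqs.~(\ref{eq:Ldef}) and (\ref{eq:match}). The terms of order $u^3\ln u$ are therefore the cross terms of the second order self-energy under the replacement $v\to v+C$, where
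\begin{equation}
C(\bd q)=C_0q^2+C_2(q_x^2-q_y^2),\qquad C_0=\tfrac14Wu\ln u,\qquad C_2=-\tfrac34PB\,u\ln u .
\label{eq:C}
\end{equation}

In the notation of Appendix~\ref{app:A}, the cross term of Eq.~(\ref{eq:I}) is
\begin{equation}
I_\times=2\int_0^\pi d\beta\,gJ,\qquad J=\int dq\,q\int d^2q'\,\frac{C(\bd q)-C(\bd q')}{q'_\parallel}\,N .
\end{equation}
For the term $n_3$ we use the symmetric cutoff $|\bd q-\bd p/2|<\Lambda$. At fixed $\bd p$ the integrand is a linear function of $q$ plus a simple pole. Its integral is proportional to $\Lambda$ up to ${\cal O}(1/\Lambda)$. This term only renormalizes the $c_i$ and leaves no finite part.

In the other terms the off-diagonal element $C_{\parallel\perp}$ drops out, and $J=C_0J_+-C_2\cos(2\beta-2\alpha)J_-$. For $n_1(n_2-n_3)$ we need in addition $\int_{k'<1}d^2k'\,k_\perp'^2/(k'_\parallel-y)=\pi(\frac23y^3-y)$. For $n_2n_3$ we integrate over $q$ and $q'_\parallel$ along a chord of half-length $a=\sin\tau$. This yields
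\begin{align}
J_+&=\pi\left(\frac{296}{15}w^5-\frac{32}3w^3\right)-\int_0^\pi d\tau\,(a^2+w^2-1)\,\Omega,\\
J_-&=\pi\left(\frac{88}{15}w^5+\frac{16}3w^3\right)-\int_0^\pi d\tau\,\Omega,\qquad
\Omega=4a^2\left[w\ln\left|\frac{a+w}{a-w}\right|-2a\right].
\end{align}
The logarithm equals $4\sum_{l\,{\rm odd}}\sin(l\tau)\sin(l\beta)/l$, and only finitely many terms contribute to each harmonic in $\beta$. The required averages over $\beta$ are
\begin{equation}
\langle J_+\cos2j\beta\rangle=\frac{896}{225},\,-\frac{768}{175}\quad(j=0,1),\qquad
\langle J_-\cos2j\beta\rangle=\frac{3008}{225},\,-\frac{64}{21},\,\frac{8384}{4725}\quad(j=0,1,2).
\end{equation}

Equation~(\ref{eq:HF}) has two cross terms. In one of them $v$ acts on the deformation $-\frac12uC_2\cos2\alpha$ produced by $C$, and in the other $C$ acts on the deformation (\ref{eq:first}). Their sum is
\begin{equation}
\frac{u^2}\pi\left[C_2\left(\frac85B-\frac{16}{15}P\cos2\alpha+\frac{104}{105}B\cos4\alpha\right)+\frac{32}{15}B\left(C_2+C_0\cos2\alpha+\frac{C_2}2\cos4\alpha\right)\right].
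\end{equation}
Adding $u^2I_\times/(2\pi^2)=u^2\langle gJ\rangle/\pi$, we arrive at
\begin{equation}
S_\times=\frac{u^2}\pi\left[\frac{896PC_0-664BC_2}{225}+\left(\frac{208}{105}PC_2-\frac{1184}{525}BC_0\right)\cos2\alpha+\frac{5528}{4725}BC_2\cos4\alpha\right].
\end{equation}
Together with Eqs.~(\ref{eq:C}) and (\ref{eq:self}), this gives the $u^3\ln u$ terms in Eqs.~(\ref{eq:a2})--(\ref{eq:f}).

\end{document}
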